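\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,enumerate,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainA}{Theorem \ref{main}}
\newtheorem*{mainB}{Theorem \ref{bianchi}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sym}[2]{\left(\frac{#1}{#2}\right)}

\title{Hermitian matrices of rational quaternion orders,\\
and a short proof of Kr\"amer's embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

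\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Mathematics subject classification:} 11R52, 11S45, 11E39, 11F06}}

\begin{abstract}
\noindent
Let $M$ be a quaternion algebra over an imaginary quadratic field, with rational
quaternion subalgebras $F,F'$ and maximal orders $\fM,\fM'$. Kr\"amer proved an
identity of Hilbert symbols linking the discriminants of $F\cap\fM$ and $F'\cap\fM'$.
We give a short proof of it in full generality (Theorem \ref{main}).
One computation with a Hermitian $2\times2$ matrix, the same at split, inert and
ramified primes, replaces the structure theory of the local orders (Theorem \ref{local}).
No local-global principle for algebras or quadratic forms is needed.

\noindent
The same computation yields Kr\"amer's criteria for the non-cyclic finite subgroups
of a Bianchi group (Theorem \ref{bianchi}).
\end{abstract}

\tableofcontents

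\section{Introduction}

Fix a squarefree integer $d\ge1$. Write $\fo$ for the ring of integers of
$k=\Q(\sqrt{-d})$ and $D$ for its discriminant. We consider quaternion algebras $F$
over $\Q$ and their extensions $M=k\otimes_\Q F$.

For a place $p$ of $\Q$, the symbol $\sym{F}{p}$ is $1$ if $F$ splits at $p$ and $-1$
otherwise, and $\sym{a,b}{p}$ is the Hilbert symbol. The product of the primes that
ramify in $F$ and split in $k$ is denoted by $\Sigma_k(F)$. For an order $\fG$ of $F$,
let $\Delta(\fG)$ be the integer of sign $\sym{F}{\infty}$ whose square generates the
discriminant of $\fG$. For maximal orders $\fM,\fM'$ of $M$, put
$\Lambda(\fM\cap\fM')=[\fM:\fM\cap\fM']$.
Our purpose is to reprove the main result of Kr\"amer's paper \cite[Satz 5.9]{Kr}.

\begin{mainA}
Suppose that the $k$-quaternion algebra $M$ extends both of the $\Q$-quaternion
algebras $F$ and $F'$. For any maximal orders $\fM,\fM'$ of $M$, some positive divisor
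$f$ of $\Sigma_k(F)$ satisfies
\[
\sym{\Delta(F\cap\fM)\,f\,\Lambda(\fM\cap\fM')\,\Delta(F'\cap\fM'),\,-d}{p}
=\sym{F}{p}\sym{F'}{p}
\]
at every place $p$ of $\Q$.
\end{mainA}

The proof has three steps. First, $F$ and $F'$ define involutions of $M$ that differ by
an element $T$ of rational norm (Lemma \ref{compare}). Second, where $M$ splits, the
involution of $F$ is given by a Hermitian matrix $H$. The number $D\det H$ determines
both $\sym{F}{p}$ and the parity of the exponent of $p$ in $\Delta(F\cap\fM)$
(Theorem \ref{local}). The reason is that, in suitable coordinates, a matrix in $F_p$ is
determined by its first column and is integral as soon as that column is.
Third, passing from $(F,\fM)$ to $(F',\fM')$ replaces $H$ by $J^\dagger HTJ$, where $J$
conjugates $\fM_p$ to $\fM'_p$. The theorem follows on taking determinants.

The only earlier proof known to us is Kr\"amer's. The element $T$ and formula
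\eqref{symbols} below already occur there \cite[Satz 3.3]{Kr}. He goes on to describe
the local orders, separating the cases by the behaviour of $p$ in $k$ and in $F$
\cite[4.2, 4.3, 4.5--4.8]{Kr}, and compares $F$ and $F'$ with a third algebra of minimal
ramification \cite[5.5--5.8]{Kr}. Along the way he uses the classification of quaternion
algebras over number fields, the classification of the types of maximal orders, genus
theory and the Hasse--Minkowski theorem. None of these enters our proof of
Theorem \ref{main}, and we assume no result of \cite{Kr}.

The tools we use instead are classical. Lemma \ref{compare} belongs to Albert's theory of
involutions of the second kind, see \cite[\S2]{KMRT}. For the connection between binary
Hermitian forms and quaternion arithmetic see Latimer \cite{La} and Shimura \cite{Sh}.
The results closest to Theorem \ref{local} are those of Bestvina and Savin
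\cite[Proposition 3.2]{BS}, who identify the algebra of a form, and of Savin and Zhao
\cite{SZ}, who show that an integral form representing $1$ is the norm form of an order
of reduced discriminant $D\det H$. The orders of integral matrices attached to indefinite
forms have been computed for particular fields in work on Fuchsian subgroups, for
example in \cite{MR1,Le}. What we add is the observation that every $F\cap\fM$ has the
shape considered by Savin and Zhao at every prime where $M$ splits, and that this alone
gives Kr\"amer's identity. We prove the required formulas directly.

As an application we recover \cite[Satz 6.8]{Kr}. Here $\cD_3\cong S_3$,
$\cT\cong A_4$ and $\cD_2\cong(\Z/2\Z)^2$.

\begin{mainB}
The group $PSL_2(\fo)$ has a maximal finite subgroup
\begin{enumerate}[(i)]
\item of type $\cD_3$ if and only if each prime factor of $d$ other than $3$ is $1$ modulo $3$;
\item of type $\cT$ if and only if each odd prime factor of $d$ is $1$ or $3$ modulo $8$;
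\item of type $\cD_2$ if and only if each odd prime factor of $d$ is $1$ modulo $4$.
\end{enumerate}
Subgroups of the first two types are always maximal finite.
\end{mainB}

Serre \cite{Se} treated the closely related question of integral representations of the
quaternion group over $k$, and Arenas-Carmona and Bravo \cite{AB} count such
representations by means of Bruhat--Tits trees.

\section{Notation and foundations}

For a place $p$ of $\Q$ put $k_p=\Q_p\otimes k$, $F_p=\Q_p\otimes F$ and
$M_p=\Q_p\otimes M$. For finite $p$, a subscript $p$ on a lattice denotes its completion,
and $v_p$ is the valuation of $\Q_p$. If $p$ splits in $k$, then $k_p=\Q_p\times\Q_p$ and
$\fo_p=\Z_p\times\Z_p$, and the conjugation $x\mapsto\bar x$ exchanges the factors.
Otherwise $k_p$ is a field. We set $\fo_\infty=k_\infty=\C$.

Write $n(x)=x\bar x$ and $s(x)=x+\bar x$. The map $\chi_p(a)=\sym{a,-d}{p}$ is the
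character $\Q_p^\times\to\{\pm1\}$ with kernel $n(k_p^\times)$. Thus $\chi_\infty$ is the
sign, $\chi_p$ is trivial for split $p$, and $\chi_p(-D)=1$ because $-D=n(\sqrt D)$.

Quaternion conjugation is written $A\mapsto A^*$, and $N(A)=AA^*$ is the reduced norm.
For $2\times2$ matrices these are the adjugate and the determinant, while $A^\dagger$
denotes the conjugate transpose. The \emph{Gram determinant} of a quadratic form $q$ in
a basis $(e_i)$ is $\det\bigl(q(e_i+e_j)-q(e_i)-q(e_j)\bigr)$. The discriminant of an order
of $F$ or $F_p$ is generated by the Gram determinant of $N$ in a basis of the order.

We use the following textbook facts, see \cite{MR2} or \cite{Vo}.
\begin{enumerate}[(F1)]
\item An automorphism of a quaternion algebra that fixes the centre pointwise is inner
(Skolem--Noether).
\item A quaternion algebra splits if and only if its norm form is isotropic. A quaternion
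algebra over $\Q_p$ is split by every quadratic field extension of $\Q_p$.
\item Intersections, indices, discriminants and maximality of orders are compatible with
completion. Over a $p$-adic field $K$, the maximal orders of $M_2(K)$ are the
endomorphism rings of the lattices in $K^2$.
\end{enumerate}
The condition $p\nmid\Sigma_k(F)$ is understood to include $p=\infty$. It means that
$F_p$ splits or $k_p$ is a field, so by (F2) it implies $M_p\cong M_2(k_p)$.
All identifications of $M_p$ with $M_2(k_p)$ are $k_p$-linear.

\begin{lemma}\label{divisors}
Let $\fM,\fM'$ be maximal orders of $M=k\otimes F$, and let $p\nmid\Sigma_k(F)$ be a
prime. One can identify $M_p$ with $M_2(k_p)$ and choose $J\in GL_2(k_p)$ so that
\[
\fM_p=M_2(\fo_p),\qquad \fM'_p=JM_2(\fo_p)J^{-1},\qquad
v_p\bigl(\Lambda(\fM\cap\fM')\bigr)=v_p\bigl(n(\det J)\bigr).
\]
\end{lemma}

\begin{proof}
Over each field factor of $k_p$, the two orders are the endomorphism rings of lattices
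$L,L'$. After scaling $L'$, the elementary divisor theorem gives a basis $e_1,e_2$ of $L$
and an integral $\lambda\ne0$ such that $e_1,\lambda e_2$ is a basis of $L'$.
Collecting the factors, we obtain the first two equations with
$J=\operatorname{diag}(1,\lambda)$ and $\lambda\in\fo_p\cap k_p^\times$.
The intersection of the two orders consists of the matrices in $M_2(\fo_p)$ with lower
left entry in $\lambda\fo_p$. Its index is $[\fo_p:\lambda\fo_p]=p^{v_p(n(\lambda))}$.
\end{proof}

\section{Involutions of quaternion algebras}

\begin{definition}
Let $Q$ be $M$ or $M_p$, with centre $K=k$ or $k_p$.
\begin{enumerate}[(i)]
\item An \emph{involution} of $Q$ is a ring anti-automorphism $\sigma$ with
$\sigma^2=1$ and $\sigma(x)=\bar x$ for $x\in K$.
\item If $M=k\otimes F$, then $\sigma_F$ is the involution given by
$\sigma_F(xA)=\bar xA^*$ for $x\in K$, $A\in F$.
\end{enumerate}
\end{definition}

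The involution $\sigma_F$ commutes with $*$. From $M_p=F_p\oplus\sqrt D\,F_p$ we get
\begin{equation}\label{fixed}
F_p=\{A\in M_p\mid\sigma_F(A)=A^*\}.
\end{equation}

\begin{lemma}\label{compare}
Let $Q$ be $M$ or $M_p$, and let $\sigma,\sigma'$ be involutions of $Q$. There is a
$T\in Q^\times$ with $\sigma(T)=T$ and $\sigma'(A)=T^{-1}\sigma(A)T$ for all $A\in Q$.
\end{lemma}

\begin{proof}
The automorphism $\sigma'\sigma$ fixes the centre $K$ pointwise. Applying (F1) to each
simple factor of $Q$, we find $T\in Q^\times$ with $\sigma'(A)=T^{-1}\sigma(A)T$.
The relation $\sigma'^2=1$ says that $\epsilon=T^{-1}\sigma(T)$ is central, and
$\sigma^2(T)=T$ gives $\epsilon\bar\epsilon=1$. There is a $\mu\in K^\times$ with
$\bar\mu\epsilon=\mu$. For a field this is Hilbert's Theorem 90, and for
$\epsilon=(e,e^{-1})\in\Q_p\times\Q_p$ we take $\mu=(e,1)$.
Then $\sigma(\mu T)=\mu T$, so we replace $T$ by $\mu T$.
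\end{proof}

\section{Discriminants of $p$-adic quaternion orders}

\begin{definition}
Let $M=k\otimes F$, and let $M_p$ be identified with $M_2(k_p)$. A \emph{Hermitian
matrix of $F$} at $p$ is an $H\in GL_2(k_p)$ with $H^\dagger=H$ and
$\sigma_F(A)=H^{-1}A^\dagger H$ for all $A\in M_p$.
\end{definition}

Such a matrix exists by Lemma \ref{compare}, applied to $\dagger$ and $\sigma_F$.
It may be multiplied by any element of $\Q_p^\times$. If the identification is changed by
$A\mapsto G^{-1}AG$, then $G^\dagger HG$ is a Hermitian matrix of $F$ in the new
coordinates. We have $\det H\in\Q_p^\times$, and $h(u)=u^\dagger Hu$ is a nonzero
$\Q_p$-valued quadratic form on $k_p^2$.

\begin{theorem}\label{local}
Let $M=k\otimes F$, let $p$ be a place of $\Q$ at which $M_p$ is identified with
$M_2(k_p)$, and let $H$ be a Hermitian matrix of $F$ at $p$.
\begin{enumerate}[(i)]
\item We have $\sym{F}{p}=\chi_p(D\det H)$.
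\item Let $p$ be finite, and let $\fM$ be a maximal order of $M$ with $\fM_p=M_2(\fo_p)$.
Then
\[
v_p\bigl(\Delta(F\cap\fM)\bigr)=v_p(D\det H)-2m,
\qquad\text{where } m=\min_{u\in\fo_p^2}v_p(h(u)).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Neither assertion is affected by scaling $H$ or by a change of coordinates with
$G\in SL_2(\fo_p)$. Choose $u\in\fo_p^2$ with $h(u)\ne0$, and with $v_p(h(u))=m$ if $p$
is finite. Each factor of $\fo_p$ is a discrete valuation ring or $\C$. Hence
$u=\lambda u_0$, where $\lambda\in\fo_p$ and $u_0$ is the first column of some
$G\in SL_2(\fo_p)$. Since $h(u)=n(\lambda)h(u_0)$, the vector $u_0$ also has the
properties required of $u$. Replacing $H$ by $G^\dagger HG/h(u_0)$, we may assume that
$m=0$ if $p$ is finite, and that
\begin{equation}\label{square}
H=\begin{pmatrix}1&b\\ \bar b&c\end{pmatrix},\qquad
\begin{aligned}
h(x,y)&=n(x)+s(b\bar xy)+c\,n(y)\\
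&=n(x+by)+(\det H)\,n(y).
\end{aligned}
\end{equation}

Let $A=\left(\begin{smallmatrix}x&z\\y&w\end{smallmatrix}\right)\in F_p$.
By \eqref{fixed} we have $A^\dagger H=HA^*$. The first row of this equation reads
$(\bar x+\bar b\bar y,\ b\bar x+c\bar y)=(w-by,\ bx-z)$. Therefore $A$ equals
\[
A(x,y):=\begin{pmatrix}x&b(x-\bar x)-c\bar y\\ y&\bar x+s(by)\end{pmatrix}.
\]
Both $F_p$ and $k_p^2$ have dimension $4$ over $\Q_p$, so $F_p$ consists of all the
matrices $A(x,y)$ with $x,y\in k_p$. Their norm is
\begin{equation}\label{norm}
N(A(x,y))=x\bar x+x(by+\bar b\bar y)-by(x-\bar x)+cy\bar y=h(x,y).
\end{equation}

\begin{enumerate}[(i)]
\item By (F2) and \eqref{norm}, $F_p$ splits if and only if $h$ is isotropic.
By \eqref{square}, this holds if and only if $-\det H\in n(k_p^\times)$.
(If $k_p$ is not a field, both conditions always hold.) Now use $\chi_p(-D)=1$.

\item Since $m=0$, we have $c=h(0,1)\in\Z_p$, and for all $x,y\in\fo_p$
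\[
s(by)=h(1,y)-1-c\,n(y)\in\Z_p,\qquad b(x-\bar x)=s(bx)-s(b)\bar x\in\fo_p.
\]
Thus $A(x,y)$ is integral whenever its first column is, and
\[
F_p\cap\fM_p=\{A(x,y)\mid x,y\in\fo_p\}.
\]
By \eqref{norm}, the discriminant of this order is generated by the Gram determinant of
$h$ in a $\Z_p$-basis of $\fo_p^2$. In a $\Z$-basis $1,\omega$ of $\fo$, the form $n$ has
Gram determinant $4n(\omega)-s(\omega)^2=-D$. Hence $n(x)+(\det H)\,n(y)$ has Gram
determinant $(D\det H)^2$ in the resulting basis of $\fo_p^2$. By \eqref{square} the same
is true of $h$, because the $\Q_p$-linear map $(x,y)\mapsto(x+by,y)$ has
determinant $1$.\qedhere
\end{enumerate}
\end{proof}

\section{Discriminants of rational quaternion orders}

\begin{theorem}\label{main}
Suppose that the $k$-quaternion algebra $M$ extends both of the $\Q$-quaternion
algebras $F$ and $F'$. For any maximal orders $\fM,\fM'$ of $M$, some positive divisor
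$f$ of $\Sigma_k(F)$ satisfies
\[
\sym{\Delta(F\cap\fM)\,f\,\Lambda(\fM\cap\fM')\,\Delta(F'\cap\fM'),\,-d}{p}
=\sym{F}{p}\sym{F'}{p}
\]
at every place $p$ of $\Q$.
\end{theorem}

\begin{proof}
Abbreviate $\Delta=\Delta(F\cap\fM)$, $\Delta'=\Delta(F'\cap\fM')$ and
$\Lambda=\Lambda(\fM\cap\fM')$. By Lemma \ref{compare} there is a $T\in M^\times$ with
$\sigma_F(T)=T$ and $\sigma_{F'}(A)=T^{-1}\sigma_F(A)T$. Its norm $t=N(T)$ lies in
$\Q^\times$, since $\bar t=\sigma_F(TT^*)=T^*T=t$.

Let $p\nmid\Sigma_k(F)$. Identify $M_p$ with $M_2(k_p)$, as in Lemma \ref{divisors} if $p$
is finite, and let $H$ be a Hermitian matrix of $F$. Then
\[
(HT)^\dagger=T^\dagger H=H\sigma_F(T)=HT,\qquad \sigma_{F'}(A)=(HT)^{-1}A^\dagger(HT).
\]
So $HT$ is a Hermitian matrix of $F'$, with determinant $t\det H$.
Theorem \ref{local}(i) gives
\begin{equation}\label{symbols}
\sym{F}{p}\sym{F'}{p}=\chi_p(t).
\end{equation}
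This also holds for $p\mid\Sigma_k(F)$. Indeed, such a $p$ splits in $k$, so $\chi_p$ is
trivial and $F_p\cong M_\fp\cong F'_p$ for a prime $\fp$ of $k$ above $p$.

Now let $p\nmid\Sigma_k(F)$ be finite. The change of coordinates $A\mapsto J^{-1}AJ$ turns
$\fM'_p$ into $M_2(\fo_p)$, and it turns the Hermitian matrix of $F'$ into $J^\dagger HTJ$.
Apply Theorem \ref{local}(ii) to $(F',\fM')$ in the new coordinates and to $(F,\fM)$ in
the old ones. With Lemma \ref{divisors} we obtain
\[
v_p(\Delta')\equiv v_p(D\det H)+v_p(t)+v_p(n(\det J))
\equiv v_p(\Delta)+v_p(t)+v_p(\Lambda)\pmod 2.
\]

Thus the rational number $t\Delta\Lambda\Delta'$ has even valuation at every prime not
dividing $\Sigma_k(F)$. It is positive by \eqref{symbols} at $p=\infty$. Its squarefree
part $f$ is therefore a positive divisor of $\Sigma_k(F)$, and $\Delta f\Lambda\Delta'$ is
$t$ times a rational square. The theorem now follows from \eqref{symbols}.
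\end{proof}

\noindent\emph{Remark:} The divisor $f$ found here does not depend on $\fM,\fM'$.
For $p\mid\Sigma_k(F)$, the algebra $M_p$ is a product of two division algebras. Its only
maximal order consists of all integral elements, and it meets $F_p$ and $F'_p$ in their
maximal orders, which have discriminant $p^2\Z_p$. Hence $v_p(\Delta\Lambda\Delta')=2$,
and $f$ is the product of the primes $p\mid\Sigma_k(F)$ for which $v_p(t)$ is odd.

\begin{corollary}\label{split}
Every $\Q$-quaternion algebra $F\subset M_2(k)$ satisfies
$\chi_p\bigl(\Delta(F\cap M_2(\fo))\bigr)=\sym{F}{p}$ at all places $p$.
\end{corollary}

\begin{proof}
As $k\otimes F$ is simple, it maps isomorphically onto $M_2(k)$. Apply Theorem \ref{main}
to $M_2(\Q)$ and $F$, with both maximal orders equal to $M_2(\fo)$. Here
$\Sigma_k(M_2(\Q))=\Delta(M_2(\Z))=1$.
\end{proof}

\section{Finite subgroups of the Bianchi groups}

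Let $\cG\subset PSL_2(\C)$ be a group of type $\cD_3$, $\cT$ or $\cD_2$, and put
$(\nu,\ell)=(3,3)$, $(2,2)$ or $(4,2)$ respectively. Let $F(\cG)$ and $\fF(\cG)$ be the
$\Q$-span and the $\Z$-span of its preimage in $SL_2(\C)$. For this application we need
some further classical facts, see \cite[Chapters 11, 14 and 25]{Vo}.
\begin{enumerate}[(a)]
\item Up to isomorphism, $F(\cG)$ is the only definite $\Q$-quaternion algebra that splits
at all primes other than $\ell$. It ramifies at $\ell$. The ring $\fF(\cG)$ is an order
with $\Delta=-\nu$, and its unit group is the preimage of $\cG$.
\item For $\cG=\cD_3$ or $\cT$, the maximal orders of $F(\cG)$ are the conjugates of
$\fF(\cG)$.
\item $\fF(\cT)$ is the Hurwitz order. Its elements of even trace form the Lipschitz order
$\fF(\cD_2)$, which lies in no third order. Its other elements have odd norm.
\end{enumerate}

\begin{lemma}\label{groups}
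Let $\cG$ be one of the three types. The group $PSL_2(\fo)$ has a maximal finite subgroup
of this type if and only if $\Delta(F\cap M_2(\fo))=-\nu$ for some $\Q$-quaternion algebra
$F\subset M_2(k)$.
\end{lemma}

\begin{proof}
An element of finite order in $SL_2(\fo)$ has trace in $\fo\cap\mathbb{R}=\Z$, so its image
in $PSL_2(\fo)$ has order at most $3$. By Klein's list of the finite subgroups of
$PSL_2(\C)$, every non-cyclic finite subgroup of $PSL_2(\fo)$ has one of our three types.
The only proper inclusion among these types is $\cD_2\subset\cT$. By (b) and (c), a subgroup
$\cG\subset PSL_2(\fo)$ is therefore maximal finite if and only if
$F(\cG)\cap M_2(\fo)=\fF(\cG)$.

It remains to show that every order $\fG$ with $\Delta(\fG)=-\nu$ is isomorphic to
$\fF(\cG)$. For $\nu=2,3$ this follows from (a) and (b). For $\nu=4$, the same facts let us
assume that $\fG$ has index $2$ in $\fF(\cT)$. An element of $\fG$ with odd trace would
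have odd norm. It would then act on the $\fG$-module $\fF(\cT)/\fG\cong\Z/2\Z$ as a root of
$X^2+X+1$, which is impossible. Hence $\fG\subset\fF(\cD_2)$, and the discriminants force
equality.
\end{proof}

\begin{theorem}\label{bianchi}
The group $PSL_2(\fo)$ has a maximal finite subgroup
\begin{enumerate}[(i)]
\item of type $\cD_3$ if and only if each prime factor of $d$ other than $3$ is $1$ modulo $3$;
\item of type $\cT$ if and only if each odd prime factor of $d$ is $1$ or $3$ modulo $8$;
\item of type $\cD_2$ if and only if each odd prime factor of $d$ is $1$ modulo $4$.
\end{enumerate}
Subgroups of the first two types are always maximal finite.
\end{theorem}

\begin{proof}
The last assertion was seen in the proof of Lemma \ref{groups}.
If the subgroup exists, Corollary \ref{split} gives $\chi_p(-\nu)=1$ for every prime
$p\ne\ell$ dividing $d$. For odd $p$ this says that $-\nu$ is a square modulo $p$, which
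is the stated congruence. The case $p=2$, $\nu=3$ cannot occur, since $\chi_2(-3)=-1$ for
even $d$.

Conversely, assume the congruences. The Chinese remainder theorem gives a $\beta\in\fo$ with
$n(\beta)\equiv-\nu\pmod D$, as follows, with $x\in\Z$ in each case.
\begin{enumerate}[(i)]
\item Here $d$ is odd. Solve $x^2\equiv-3\pmod{4d}$ and take $\beta=x$.
\item Solve $x^2\equiv-2-d\pmod D$ and take $\beta=x+\sqrt{-d}$. There is no obstruction
at $2$: the number $-2-d$ is $1$ modulo $4$ if $d\equiv1\pmod4$, and it is $0$ or $4$
modulo $8$ if $d$ is even.
\item Solve $x^2\equiv-1\pmod d$ and take $\beta=2x$.
\end{enumerate}
Define $H\in M_2(k)$ as in \eqref{square}, with $b=\beta/\sqrt D$ and
$c=-(\nu+n(\beta))/D$. Then $D\det H=-\nu$. Since $c\in\Z$ and $s(b\fo)\subset\Z$, we have
$m=0$ at every prime. The involution $\sigma(A)=H^{-1}A^\dagger H$ commutes with $*$, so
$A\mapsto\sigma(A)^*$ is a conjugate-linear automorphism of $M_2(k)$ of order $2$. Its
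fixed ring $F$ satisfies $M_2(k)=F\oplus\sqrt D\,F$. Thus $F$ is a $\Q$-quaternion algebra
with $\sigma_F=\sigma$. Theorem \ref{local}(i) at $\infty$ and Theorem \ref{local}(ii) at
the primes give $\Delta(F\cap M_2(\fo))=-\nu$, and Lemma \ref{groups} applies.
\end{proof}

\end{document}
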